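\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{que}[theorem]{Question}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\CP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\p}{\overline{\mathbb{F}}_p}
\newcommand{\M}{\mathbf{M}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\cha}{\mathrm{char}}
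\newcommand{\im}{\operatorname{im}}
\newcommand{\tor}{\mathrm{tor}}

\title[$L^2$-type invariants are not combinatorial]{$L^2$-type invariants of hyperplane arrangement complements are not combinatorial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Alexander module, Mahler measure, homology growth, jump loci, hyperplane arrangement, intersection lattice}
\subjclass[2010]{32S22, 52C35, 55N25; 14F45, 57M10}

\begin{document}

\begin{abstract}
Let $X$ be the complement of a complex hyperplane arrangement and let $\nu\colon\pi_1(X)\twoheadrightarrow\Z$ be an epimorphism. The finite cyclic covers defined by $\nu$ have a growth rate for their Betti numbers over each field and one for their homology torsion. The first rate is known to be combinatorial in characteristic zero. We show that in every homological degree at least three the intersection lattice determines neither the torsion growth nor, for any prime $p$, the mod $p$ Betti number growth. In fact, any finitely many logarithms of positive integers occur as the degree three torsion growth rates of realizations of one lattice in $\CP^4$. The proof turns the relative homology of a pair of arrangements into an Alexander module. As an application, we show that the combinatorial bound of Li and Liu is optimal: there are lattices for which every value allowed by this bound occurs.
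\end{abstract}

\maketitle

\section{Introduction}
The homology of the finite covers of a space often becomes more regular as the degree of the cover grows. The model result is L\"uck's approximation theorem \cite{Luc94}, which identifies the growth rates of rational Betti numbers with the $L^2$-Betti numbers of Atiyah \cite{Ati76}. Growth rates of mod $p$ Betti numbers and of torsion are much less understood. In this paper we study them for hyperplane arrangement complements, where the basic problem for any topological invariant is to decide whether the intersection lattice determines it.

\subsection{$L^2$-type invariants}
Let $X$ be a connected space of the homotopy type of a finite CW complex and let $\nu\colon\pi_1(X)\twoheadrightarrow\Z$ be an epimorphism. Write $X^\nu$ for the associated infinite cyclic cover and $X^{\nu,N}$ for the $N$-fold cyclic cover. For a field $\K$, the limits
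\[
\alpha_i(X^\nu,\K)\coloneqq\lim_{N\to\infty}\frac{\dim H_i(X^{\nu,N},\K)}{N},
\qquad
\M_i(X^\nu)\coloneqq\lim_{N\to\infty}\frac{\log|H_i(X^{\nu,N},\Z)_{\tor}|}{N}
\]
exist, see \cite[Proposition 2.5]{LL} and \cite[Theorem 5]{Le14}. Following Li and Liu \cite{LL}, we call them the $L^2$-type invariants of $(X,\nu)$. See \cite{Liu24} for a survey.

Now let $X=X(\sA)$ be the complement of a hyperplane arrangement $\sA$ in $\CP^n$. Then $\nu$ is given by its values $n_H$ on the meridians of the hyperplanes $H\in\sA$, which we call the \emph{weights}. An invariant of $(X,\nu)$ is \emph{combinatorial} if it depends only on the intersection lattice of $\sA$ and the weights. The cohomology ring of $X$ is combinatorial \cite{OT92}, hence so is the Aomoto complex $(H^*(X,\Z),\cdot\nu)$ and the \emph{Aomoto torsion number}
\[
\tau_i(X,\nu)\coloneqq|H^{i+1}(H^*(X,\Z),\cdot\nu)_{\tor}|.
\]
The following facts are known.
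\begin{itemize}
\item[(1)] $\alpha_i(X^\nu,\C)$ is the $i$-th Betti number of the Aomoto complex over $\C$, so it is combinatorial. See \cite{CO} and \cite[Section 5.1]{LL}.
\item[(2)] For any field, $\alpha_i(X^\nu,\K)$ is at most the $i$-th Betti number of the Aomoto complex over $\K$ \cite{PS10}.
\item[(3)] $\exp(\M_i(X^\nu))$ is a positive integer, and by \cite[Proposition 1.12]{LL}
\begin{equation}\label{bound}
\exp(\M_i(X^\nu))\mid\tau_i(X,\nu).
\end{equation}
\end{itemize}
One would like to replace the last two bounds by formulas.

\begin{que}\label{question}
Are $\alpha_i(X^\nu,\Fp)$ and $\M_i(X^\nu)$ combinatorial?
\end{que}

Rybnikov \cite{Ryb} showed that the fundamental group of $X$ is not combinatorial. For invariants of abelian covers the problem has been more resistant. See \cite{Suc26} for the first cohomology jump loci and \cite{XYZ} for the first Betti number of the Milnor fiber.

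\subsection{Main results}
We answer Question \ref{question} negatively for every $i\geq3$ and every prime $p$.

\begin{theorem}\label{thm main}
For every integer $m\geq2$ there are a geometric lattice $L$ with $42m+12$ atoms and weights $n_H\in\{0,1,-1\}$ with the following property. For each positive divisor $d$ of $m$ there is an arrangement in $\CP^4$ with intersection lattice $L$ whose complement $X$ satisfies
\[
\M_3(X^\nu)=\log d
\qquad\text{and}\qquad
\alpha_3(X^\nu,\K)=
\begin{cases}
1,&\text{if }\cha(\K)\text{ is a prime dividing }d,\\
0,&\text{otherwise.}
\end{cases}
\]
The $L^2$-type invariants of $(X,\nu)$ vanish in degrees at most $2$. For $m=2$ both arrangements can be defined over $\Q$.
\end{theorem}

Thus the torsion of $H_3(X^{\nu,N},\Z)$ grows exponentially for one realization of $L$ and subexponentially for another. The ambient dimension is the smallest possible, since $H_3$ of any cover of an arrangement complement in $\CP^3$ is torsion free. In higher degrees the gap between the Betti number growth rates is unbounded as well.

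\begin{cor}\label{cor higher}
Let $i\geq4$, $r\geq1$ and let $p$ be a prime. There are two arrangements in $\CP^{i+1}$ with the same intersection lattice and the same weights such that the pair $(\alpha_i(X^\nu,\Fp),\M_i(X^\nu))$ is $(0,0)$ for the first and $(r,r\log p)$ for the second.
\end{cor}

Let $\sV^i(X,\K)$ be the set of characters $\pi_1(X)\to\K^*$ whose local system has nonzero $i$-th cohomology. The characters that factor through $\nu$ form a one-dimensional subtorus $\im\nu^*$.

\begin{cor}\label{cor jump}
For every prime $p$ there are two arrangements in $\CP^4$ with the same intersection lattice and the same weights whose complements $X_1,X_2$ satisfy the following.
\begin{itemize}
\item[(a)] The subtorus $\im\nu^*$ meets $\sV^3(X_1,\p)$ in a finite set and is contained in $\sV^3(X_2,\p)$.
\item[(b)] The abelian groups $H_j(X_1^\nu,\Z)$ are finitely generated for all $j\leq3$, while $H_3(X_2^\nu,\Z)$ is not.
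\end{itemize}
\end{cor}

Question \ref{question} remains open for $i=1,2$. In particular, we do not decide whether $\sV^1(X,\C)$ is combinatorial.

\subsection{Application to Aomoto torsion numbers}
The next result shows that no general statement stronger than (\ref{bound}) can be made in terms of $\tau_i$, already for a fixed lattice.

\begin{theorem}\label{thm tau}
For every integer $m\geq2$ there are a geometric lattice with $14m+6$ atoms and weights $n_H\in\{0,1,-1\}$ such that $\tau_4(X,\nu)=m$ and the values of $\exp(\M_4(X^\nu))$ on the realizations of this lattice in $\CP^5$ are exactly the positive divisors of $m$.
\end{theorem}

The proofs have two ingredients. The first is a family of arrangement complements $U$ with a cycle $D\subset U$ of further hyperplanes, for which the order of $H_1(U,D;\Z)$ depends on the realization. The quantity responsible is the value of a character on a loop around the cycle. For lines this is the $\mathcal I$-invariant of Artal Bartolo, Florens and Guerville-Ball\'e \cite{AFG}, and our use of a triangle follows the idea of Guerville-Ball\'e and Viu-Sos \cite{GV}. The second ingredient converts $H_*(U,D)$ into the Alexander module of a larger arrangement. Its simplest form is a series extension of the underlying matroid. It is inspired by the parallel connections with which Denham and Suciu \cite{DS14} moved torsion into higher degrees. Relative groups such as $H_*(U,D)$ are studied in \cite{Dup} under the name of bi-arrangements.

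\subsection{Structure of the paper}
Section 2 expresses certain Alexander modules by relative homology groups. In Section 3 we construct the pairs $(U,D)$ and compute their first homology. Theorem \ref{thm main} and its corollaries are proved in Section 4, and Theorem \ref{thm tau} in Section 5.

\subsection{Notations}
\begin{enumerate}
\item $\Lambda=\Z[t,t^{-1}]$. For a prime $p$, $R_p$ is the localization of $\Lambda$ at the prime ideal $(p)$. It is a discrete valuation ring with residue field $\Fp(t)$.
\item For a map $f\colon Y\to\C^*$ and $R=R_p$ or $\Fp(t)$, $\sL_f$ is the rank one local system of $R$-modules on which a loop $\gamma$ acts by $t^{f_*(\gamma)}$. Here $f_*\colon\pi_1(Y)\to\Z$ is the winding number. We write $\sL$ when $f$ is clear.
\item A hyperplane and its defining linear form are denoted by the same letter.
\end{enumerate}

\section{Alexander modules and relative homology}

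\subsection{Algebraic preliminaries}
Let $X$ be a complex smooth quasi-projective variety with a map $f\colon X\to\C^*$ such that $\nu=f_*$ is surjective. The Alexander module $H_i(X^\nu,\Z)$ is a finitely generated $\Lambda$-module, and its localization at $(p)$ is $H_i(X,\sL_f)$ with $R=R_p$. The Alexander polynomial $\Delta_i(X^\nu)\in\Lambda$ is the order of its $\Lambda$-torsion submodule. We use three known results.
\begin{itemize}
\item $\alpha_i(X^\nu,\K)$ is the rank of $H_i(X^\nu,\K)$ over $\K[t,t^{-1}]$ \cite[Proposition 2.5]{LL}.
\item $\M_i(X^\nu)$ is the logarithmic Mahler measure of $\Delta_i(X^\nu)$ \cite[Theorem 5]{Le14}.
\item Up to a unit, $\Delta_i(X^\nu)$ is a positive integer $c_i$ times a product of cyclotomic polynomials \cite[Proposition 3.5]{LL}. Hence $\M_i(X^\nu)=\log c_i$.
\end{itemize}

\begin{lm}\label{lem local}
Let $T$ be a finite abelian group. Assume that for every prime $p$, with $R=R_p$,
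\[
H_j(X,\sL_f)=0\ \text{ for } j<i,\qquad H_i(X,\sL_f)\cong T\otimes_\Z R_p.
\]
Then the $L^2$-type invariants vanish in degrees less than $i$, and
\[
\alpha_i(X^\nu,\K)=\dim_\K T\otimes_\Z\K,\qquad \M_i(X^\nu)=\log|T|.
\]
Moreover, $H_j(X^\nu,\Z)$ is a finitely generated abelian group for $j<i$, and it is one for $j=i$ if and only if $T=0$.
\end{lm}

\begin{proof}
If $\cha(\K)$ is $0$ or $p$, then $\K(t)$ is an $R_p$-algebra. So the claims on $\alpha_j$ follow from the Universal Coefficient Theorem over $R_p$. The exponent of $p$ in $c_j$ is the length of the torsion submodule of $H_j(X,\sL_f)$. Hence $c_j=1$ for $j<i$ and $c_i=|T|$.

For $j\leq i$ the module $H_j(X^\nu,\Z)$ is $\Lambda$-torsion. It has a finite filtration with quotients $\Lambda/\mathfrak q$, where $\mathfrak q$ is a maximal ideal or is generated by a prime factor of $\Delta_j(X^\nu)$, and every prime factor occurs. Such a quotient is a finitely generated abelian group unless $\mathfrak q$ is generated by a prime number. This gives the last claim.
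\end{proof}

\subsection{Series extensions}
Let $Y$ be a smooth connected variety with regular functions $g_1,\dots,g_k$. Assume that at each point of $Y$ the differentials of those $g_i$ which vanish there are linearly independent. Set $D=\{g_1\cdots g_k=0\}$ and
\[
Y'=\{(y,u)\in Y\times\C^k\mid u_i\neq0,\ u_i\neq g_i(y)\text{ for all }i\},
\qquad
f=\prod_{i=1}^k\frac{u_i-g_i}{u_i}.
\]

\begin{prop}\label{prop series}
For $R=R_p$ or $\Fp(t)$ and all $i\in\Z$, we have
\[
H_{i+k}(Y',\sL_f)\cong H_i(Y,D;R).
\]
\end{prop}

\begin{proof}
We use the standard operations on constructible complexes, see \cite{Dim04}. Since $t-1$ is a unit in $R$, the local system on $\C^*$ with monodromy $t$ has no cohomology with compact support.

Consider first the case $Y=\C$, $k=1$, $g_1(y)=y$. Let $\pi\colon Y'\to Y$ be the projection, $\sG=R\pi_!\sL_f$, and $j\colon\C^*\hookrightarrow\C$. The pair $(y,f)$ identifies $\pi^{-1}(\C^*)$ with $\C^*\times(\C^*\setminus\{1\})$. The compactly supported cohomology of the second factor with coefficients in $\sL$ is $R$, placed in degree one. Hence $j^*\sG\cong R[-1]$, and adjunction gives a morphism
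\[
\sG\longrightarrow Rj_*R[-1]
\]
whose cone is supported at the origin. Neither side has cohomology with compact support. For the left side this holds because $(u_1,f)$ identifies $Y'$ with $(\C^*)^2$. For the right side it holds because $H^*_c(S^1\times[0,\infty),R)=0$. So the cone is zero and $\sG\cong Rj_*R[-1]$.

In general, let $g=(g_1,\dots,g_k)\colon Y\to\C^k$ and $j_Y\colon Y\setminus D\hookrightarrow Y$. Proper base change and the K\"unneth formula give
\[
R\pi_!\sL_f\cong g^*(\sG^{\boxtimes k})\cong Rj_{Y*}R[-k],
\]
where the second isomorphism uses that $g$ is transverse to the coordinate strata of $\C^k$. Let $n=\dim Y$ and let $\widehat Y\to Y$ be the real oriented blow-up along the divisors $\{g_i=0\}$. It is proper over $Y$ and is a topological manifold with boundary, with interior $Y\setminus D$. By Poincar\'e--Lefschetz duality,
\begin{align*}
H_{i+k}(Y',\sL_f)&\cong H_c^{2n+k-i}(Y',\sL_f)\cong H_c^{2n-i}(Y,Rj_{Y*}R)\\
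&\cong H_c^{2n-i}(\widehat Y,R)\cong H_i(\widehat Y,\partial\widehat Y;R)\cong H_i(Y,D;R).\qedhere
\end{align*}
\end{proof}

If $Y$ is an affine arrangement complement and the $g_i$ have degree one, then $Y'$ is an arrangement complement too. Each hyperplane of $D$ then raises the homological degree by one.

\subsection{Branched double covers}
We next treat two hyperplanes of $D$ with a single new variable. Set
\begin{align*}
Z&=\{(s,u)\in\C^*\times\C\mid u^2\neq1,\ u^2\neq s^2\},\\
\overline Z&=\{(s,w)\in\C^*\times\C\mid w\neq0,\ w\neq s^2-1\}.
\end{align*}
The map $\rho\colon Z\to\overline Z$ given by $w=u^2-1$ is a double cover, branched along the section $\{w=-1\}$ of $\overline Z\to\C^*$. On both surfaces we use the local system $\sL$ of the function
\[
\frac{u^2-s^2}{u^2-1}=\frac{w-(s^2-1)}{w}.
\]
The surface $Z$ is the complement of an arrangement of lines, while $\overline Z$ is of the form considered in Proposition \ref{prop series}.

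Take $R=\Fp(t)$ and set $\sS=\rho_*R/R$. This sheaf on $\overline Z$ is the extension by zero of a rank one local system on the complement of the branch curve. Let $B=\C^*\setminus\{\pm1\}$. Over $B$ the families $Z$ and $\overline Z$ are locally trivial, and the fiber $\overline Z_s$ has cohomology with coefficients in $\sS\otimes\sL$ only in degree one. So we get a local system $\sK$ on $B$ with stalks
\[
\sK_s=H^1(\overline Z_s,\sS\otimes\sL)=\operatorname{coker}\big(H^1(\overline Z_s,\sL)\to H^1(Z_s,\sL)\big).
\]

\begin{lm}\label{lem K}
For $R=\Fp(t)$ we have $H^0(B,\sK)=0$. Moreover, for $i\leq1$,
\[
H^i(\overline Z,\sS\otimes\sL)=H^i(\overline Z,\sL)=H^i(Z,\sL)=0.
\]
\end{lm}

\begin{proof}
The dual of $\sK_s$ is the kernel of $\rho_*\colon H_1(Z_s,\sL^\vee)\to H_1(\overline Z_s,\sL^\vee)$. We show that it has no nonzero coinvariants. Take $s=\sqrt{-1}$. The fiber $Z_s$ retracts onto a wedge of four loops based at $u=0$, each running straight towards one puncture $a\in\{\pm1,\pm s\}$ and once around it. Divide each loop by the corresponding $t^{\pm1}-1$ to get a chain $e_a$ whose boundary is the base point. Then
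\[
H_1(Z_s,\sL^\vee)=\Big\{\sum c_ae_a\ \Big|\ \sum c_a=0\Big\}.
\]
The fiber $\overline Z_s$ has a similar description with two loops. The map $\rho_*$ sends $e_{1},e_{-1}$ to one of its generators and $e_{s},e_{-s}$ to the other. So the kernel has basis $e_1-e_{-1}$, $e_s-e_{-s}$.

Move $s$ down the imaginary axis and then once around a small circle about $0$. The cycle $e_s-e_{-s}$ lies in a small disc and is transported by a full rotation of this disc. Along each trajectory $(u^2-s^2)/(u^2-1)$ winds twice around zero, so the cycle is multiplied by $t^{\pm2}$. Similarly, move $s$ up the imaginary axis and then once around a large circle. The support of $e_1-e_{-1}$ can be kept fixed, and the function again winds twice. Thus each basis vector is an eigenvector of some monodromy transformation with eigenvalue $t^{\pm2}\neq1$. This proves $H^0(B,\sK)=0$.

By the Leray spectral sequence, $\sS\otimes\sL$ has no cohomology in degrees $i\leq1$ on the part of $\overline Z$ over $B$. Restriction to this part is injective in these degrees by the Gysin sequence, since the two omitted fibers are transverse to the branch curve. Hence $H^i(\overline Z,\sS\otimes\sL)=0$. Proposition \ref{prop series} gives $H_i(\overline Z,\sL)\cong H_{i-1}(\C^*,\{\pm1\};R)=0$ for $i\leq1$. Dualizing only replaces $t$ by $t^{-1}$, so $H^i(\overline Z,\sL)=0$. The claim for $Z$ follows from the exact sequence
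\begin{equation}\label{ses}
0\to\sL\to\rho_*\sL\to\sS\otimes\sL\to0.\qedhere
\end{equation}
\end{proof}

\begin{prop}\label{prop double}
Let $U_0=(\C^*)^3$ with coordinates $(s_1,s_2,s_3)$. Let $U\subset U_0$ be the complement of a hypersurface each of whose irreducible components projects birationally to the $(s_1,s_2)$-torus. Set
\begin{gather*}
D=\{(s_1^2-1)(s_2^2-1)=0\}\subset U,\\
X=\{(s,u_1,u_2)\in U\times\C^2\mid (s_1,u_1)\in Z,\ (s_2,u_2)\in Z\},
\qquad f=\prod_{i=1}^2\frac{u_i^2-s_i^2}{u_i^2-1}.
\end{gather*}
Then for every prime $p$, with $R=R_p$, we have $H_i(X,\sL_f)\cong H_{i-2}(U,D;R_p)$ for $i\leq3$.
\end{prop}

\begin{proof}
For a smooth locally closed subvariety $S\subset U_0$ and $E_1,E_2\in\{Z,\overline Z\}$, write
\[
S(E_1,E_2)=S\times_{(\C^*)^2}(E_1\times E_2),
\]
where $S$ maps to $(\C^*)^2$ by $(s_1,s_2)$. This variety is smooth over $S$ with connected fibers. It carries the product $\sL$ of the local systems on $E_1$ and $E_2$. We have two branched double covers
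\[
X=U(Z,Z)\longrightarrow U(\overline Z,Z)\longrightarrow U(\overline Z,\overline Z).
\]
By Proposition \ref{prop series} with $g_i=s_i^2-1$, the last space has homology $H_{i-2}(U,D;R_p)$ in degree $i$. So it suffices to show that the relative homology of each of the two maps, with coefficients in $\sL$, vanishes in degrees at most $4$. This homology is computed by a finite complex of finitely generated free $R_p$-modules. By Nakayama's lemma we may therefore take $R=\Fp(t)$, and we may pass to cohomology.

The assumption on $U$ is symmetric in $s_1$ and $s_2$, so we only treat the map $U(Z,E)\to U(\overline Z,E)$ for $E\in\{Z,\overline Z\}$. Set
\[
h^i(S)=H^i\big(S(\overline Z,E),\sS\otimes\sL\big).
\]
By (\ref{ses}), we have to prove that $h^i(U)=0$ for $i\leq3$.

Since $U_0(\overline Z,E)=\overline Z\times E\times\C^*$, Lemma \ref{lem K} and the K\"unneth formula give $h^i(U_0)=0$ for $i\leq3$. Stratify $U_0\setminus U$ by smooth connected subvarieties such that each stratum of codimension one maps isomorphically onto a Zariski open subset of $B\times B$. We remove the strata one at a time, in order of increasing dimension. If $S$ is closed of codimension $c$ in an open set $V\subset U_0$, there is a Gysin sequence
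\[
h^i(V)\longrightarrow h^i(V\setminus S)\longrightarrow h^{i+1-2c}(S).
\]
Here we use that $U_0(\overline Z,E)$ and the branch locus are both smooth over $U_0$, so that the sheaf is locally constant in the directions normal to $S$. It remains to check that $h^j(S)=0$ for $j\leq4-2c$.

For $c=3$ there is nothing to prove. For $c=2$, a section of $\sS\otimes\sL$ vanishes near the branch locus, hence on its connected complement. So $h^0(S)=0$. For $c=1$, the family $S(\overline Z,E)\to S$ is locally trivial and its fibers have cohomology only in degree two. Hence $h^0(S)=h^1(S)=0$ and
\[
h^2(S)=H^0(S,\sK\boxtimes\mathcal E),
\]
where $\mathcal E$ is the local system on $B$ with stalks $H^1(E_s,\sL)$. As $\pi_1(S)$ surjects onto $\pi_1(B\times B)$, this group is $H^0(B,\sK)\otimes H^0(B,\mathcal E)$. It vanishes by Lemma \ref{lem K}.
\end{proof}

\section{Arrangements and cycles of hyperplanes}

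\subsection{A family of line arrangements}\label{sec family}
Fix $m\geq2$. For an $m$-th root of unity $\zeta$, consider the irreducible parameter space
\[
P_\zeta=\{(q_1,\dots,q_7,w_1,\dots,w_7)\in(\C^*)^{14}\mid q_1\cdots q_7=\zeta\}.
\]
Divide $\{1,\dots,7m\}$ into seven consecutive \emph{blocks} of length $m$, and let $j(k)=\lceil k/m\rceil$ be the block of $k$. Set $\lambda_0=1$ and $\lambda_k=q_{j(k)}\lambda_{k-1}$. Then $\lambda_{7m}=\zeta^m=\lambda_0$. Let $\sB$ be the arrangement in $\CP^2$ of the $14m$ lines
\[
A_k=x+w_{j(k)}(\lambda_ky+z),\qquad
B_k=x+w_{j(k)}q_{j(k)}(\lambda_{k-1}y+z),\qquad 1\leq k\leq7m.
\]

We always take a general point of $P_\zeta$. Then each of the three lists
\begin{equation}\label{distinct}
(\lambda_k)_{1\leq k\leq7m},\qquad (w_{j(k)}\lambda_k)_{1\leq k\leq7m},\qquad (w_j,\,w_jq_j)_{1\leq j\leq7}
\end{equation}
consists of distinct numbers. Indeed, the ratio of two entries of a list is a monomial which is not a power of $q_1\cdots q_7$, so it is not constant on $P_\zeta$. In particular the $14m$ lines are distinct.

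The forms $A_k,B_k$ with $j(k)\neq j$ involve $q_j$ only through $q_j^m$. This hides $\zeta$ from the intersection lattice.

\begin{lm}\label{lem lattice}
Consider an ordered list of linear forms in six variables. Assume that each form either has constant coefficients or is obtained from some $A_k$ or $B_k$ by a fixed linear substitution for $x,y,z$. Then the matroid of this list at a general point of $P_\zeta$ does not depend on $\zeta$.
\end{lm}

\begin{proof}
The matroid is determined by which sets of at most six forms are linearly independent. Such a set misses some block $j$. Multiplying $q_j$ by $\zeta'/\zeta$ is an isomorphism $P_\zeta\to P_{\zeta'}$ which changes none of the forms in the set. So they are independent at a general point of $P_\zeta$ if and only if they are independent at a general point of $P_{\zeta'}$.
\end{proof}

Define rational functions of degree zero by
\[
\Phi(x,y,z)=\prod_{k=1}^{7m}\frac{A_k}{B_k},
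\qquad
\psi(x,z)=\prod_{j=1}^7\frac{x+w_jz}{x+w_jq_jz}.
\]
On $z=0$ we have $A_k=B_k$, and on $x=0$ the product $\Phi$ telescopes to $\zeta^{-m}$. Thus
\begin{equation}\label{Phi}
\begin{gathered}
\Phi(x,y,0)=\Phi(0,y,z)=1,\qquad \Phi(x,0,z)=\psi(x,z)^m,\\
\psi(x,0)=1,\qquad \psi(0,z)=\zeta^{-1}.
\end{gathered}
\end{equation}
In the rest of the paper we write
\[
d=m/\operatorname{ord}(\zeta).
\]
As $\zeta$ varies, $d$ runs over all positive divisors of $m$.

We will use the following description of restricted characters. Let $U$ be an arrangement complement, $H_0$ a further hyperplane and $\chi\colon H_1(U,\Z)\to\C^*$ a character. Write $\chi(H)$ for its value on the meridian of $H$. The group $H_1(H_0\cap U,\Z)$ is generated by the meridians of the traces $F=H\cap H_0$, and the meridian of $F$ maps to the sum of the meridians of the hyperplanes with trace $F$. So $\chi$ is trivial on $H_0\cap U$ if and only if
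\begin{equation}\label{trace}
\prod_{H\cap H_0=F}\chi(H)=1\quad\text{for every trace }F.
\end{equation}

\subsection{The triangle case}
Let $U$ be the complement of $\sB$ in $\CP^2$ and $D=\{xyz=0\}\cap U$. Denote its components by $D_x,D_y,D_z$. All three coordinate points lie in $U$, so $D$ is connected.

\begin{prop}\label{prop triangle}
The cokernel of $H_1(D_x,\Z)\oplus H_1(D_y,\Z)\oplus H_1(D_z,\Z)\to H_1(U,\Z)$ is $\Z/m\Z$. Moreover, $H_0(U,D;\Z)=0$ and $H_1(U,D;\Z)\cong\Z/d\Z$.
\end{prop}

\begin{proof}
By (\ref{distinct}), condition (\ref{trace}) for $z=0$ reads $\chi(A_k)\chi(B_k)=1$. For $x=0$ it reads $\chi(A_k)\chi(B_{k+1})=1$, with indices modulo $7m$. Together these say that $\chi(A_k)=\theta$ and $\chi(B_k)=\theta^{-1}$ for a single $\theta\in\C^*$, that is, $\chi=\theta^{\Phi_*}$. The condition for $y=0$ then becomes $\theta^m=1$. This proves the first claim.

The group $H_1(D,\Z)$ is generated by the first homology of the components and one loop $\gamma$ going around the triangle. By (\ref{Phi}), the functions $1,\psi,1$ are $m$-th roots of $\Phi$ on $D_x,D_y,D_z$. They agree at two vertices and differ by $\zeta$ at the third. So an $m$-th root of $\Phi$ is multiplied by $\zeta^{\pm1}$ when continued along $\gamma$. In other words,
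\[
\exp\big(2\pi\sqrt{-1}\,\Phi_*(\gamma)/m\big)=\zeta^{\pm1},
\]
and hence $\gcd(m,\Phi_*(\gamma))=d$. The characters trivial on $D$ are therefore the $\theta^{\Phi_*}$ with $\theta^d=1$. Since $D$ is connected, they form the character group of $H_1(U,D;\Z)$.
\end{proof}

\subsection{The quadrilateral case}\label{sec quad}
Proposition \ref{prop double} needs a cycle of four hyperplanes. We obtain one by splitting a side of the triangle. In $\CP^3$ with coordinates $x,y,z,v$, let $\widetilde\sB$ consist of the four planes $x\pm z$, $y\pm v$ and the $42m$ planes
\[
\ell^{(1)}=\ell(x,y,z),\qquad \ell^{(2)}=\ell(v,y,z),\qquad \ell^{(3)}=\ell(x+v,y,z),\qquad \ell\in\sB.
\]
Let $\widetilde U$ be its complement and $\widetilde D=\{xyzv=0\}\cap\widetilde U$, with components $\widetilde D_x,\widetilde D_y,\widetilde D_z,\widetilde D_v$. The lines $x=z=0$ and $y=v=0$ lie in planes of $\widetilde\sB$, and the other four coordinate lines do not. So the components form a cycle in the order listed. Consecutive ones meet in a connected curve and opposite ones are disjoint.

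\begin{prop}\label{prop quad}
We have $H_0(\widetilde U,\widetilde D;\Z)=0$ and $H_1(\widetilde U,\widetilde D;\Z)\cong\Z/d\Z$.
\end{prop}

\begin{proof}
Let $\chi$ be a character which is trivial on the four components. Recall that every $\ell\in\sB$ has three nonzero coefficients. On $x=0$, the planes $y+v$ and $y-v$ share their traces with no other plane, and $\ell^{(2)}$ shares its trace only with $\ell^{(3)}$. On $v=0$ the same holds for $x+z$ and $x-z$, and for $\ell^{(1)}$ and $\ell^{(3)}$. By (\ref{trace}),
\[
\chi(x\pm z)=\chi(y\pm v)=1,\qquad
\chi(\ell^{(1)})=\chi(\ell^{(2)})=\chi(\ell^{(3)})^{-1}.
\]
On each of the planes $x=0$, $y=0$, $z=0$, the traces of the $\ell^{(1)}$ differ from those of the $\ell^{(2)}$ and $\ell^{(3)}$. So the numbers $\chi(\ell^{(1)})$ satisfy the three conditions in the proof of Proposition \ref{prop triangle}. It follows that $\chi=\theta^{\widetilde\Phi_*}$ with $\theta^m=1$, where
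\[
\widetilde\Phi=\frac{\Phi(x+v,y,z)}{\Phi(x,y,z)\,\Phi(v,y,z)}.
\]

By (\ref{Phi}), $\widetilde\Phi=1$ on $\widetilde D_z\cup\widetilde D_v\cup\widetilde D_x$. On $\widetilde D_y$ it is the $m$-th power of
\[
\frac{\psi(x+v,z)}{\psi(x,z)\,\psi(v,z)}.
\]
So every $\theta^{\widetilde\Phi_*}$ with $\theta^m=1$ is indeed trivial on the four components. The last function equals $1$ on $\widetilde D_y\cap\widetilde D_z$ and $\zeta$ on $\widetilde D_y\cap\widetilde D_x$. Hence an $m$-th root of $\widetilde\Phi$ is multiplied by $\zeta^{\pm1}$ along a loop around the cycle. We conclude as in Proposition \ref{prop triangle}.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm main}}
Set
\[
a_1=x+z,\qquad b_1=x-z,\qquad a_2=y+v,\qquad b_2=y-v.
\]
In $\CP^5$ with coordinates $x,y,z,v,u_1,u_2$, let $\sA_\zeta$ be the following weighted arrangement of $42m+12$ hyperplanes, taken at a general point of $P_\zeta$:
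\begin{itemize}
\item the forms of $\widetilde\sB$, with weight $0$;
\item $u_1\pm a_1$ and $u_2\pm a_2$, with weight $1$;
\item $u_1\pm b_1$ and $u_2\pm b_2$, with weight $-1$.
\end{itemize}
By Lemma \ref{lem lattice}, its intersection lattice does not depend on $\zeta$. The epimorphism $\nu$ is induced by
\[
f=\frac{u_1^2-a_1^2}{u_1^2-b_1^2}\cdot\frac{u_2^2-a_2^2}{u_2^2-b_2^2}.
\]

We check the assumptions of Proposition \ref{prop double}. The functions
\[
s_1=a_1/b_1,\qquad s_2=a_2/b_2,\qquad s_3=b_1/b_2
\]
identify $\CP^3\setminus\{a_1b_1a_2b_2=0\}$ with $(\C^*)^3$. Each remaining form of $\widetilde\sB$ is the sum of a nonzero form in $x,z$ and a nonzero form in $y,v$. Its zero set therefore has an equation $s_3\,g(s_1)+g'(s_2)=0$ with nonzero polynomials $g,g'$, so it projects birationally to the $(s_1,s_2)$-torus. Since $a_1^2-b_1^2=4xz$ and $a_2^2-b_2^2=4yv$, the divisor $\{(s_1^2-1)(s_2^2-1)=0\}$ in $\widetilde U$ is $\widetilde D$. Finally, the fiber coordinates $u_1/b_1$ and $u_2/b_2$ identify $(X(\sA_\zeta),f)$ with the pair in Proposition \ref{prop double}.

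Propositions \ref{prop double} and \ref{prop quad} now give, for every prime $p$,
\begin{equation}\label{result}
H_j(X(\sA_\zeta),\sL_f)=0\ \text{ for }j\leq2,\qquad
H_3(X(\sA_\zeta),\sL_f)\cong(\Z/d\Z)\otimes_\Z R_p.
\end{equation}
Let $X$ be the intersection of $X(\sA_\zeta)$ with a general hyperplane $\CP^4$. By the Lefschetz theorem of Hamm and L\^e \cite{HL}, $X(\sA_\zeta)$ is obtained from $X$, up to homotopy, by attaching $5$-cells. So the fundamental groups agree and (\ref{result}) holds for $X$. The lattice $L$ of the section is the truncation of the lattice of $\sA_\zeta$, so it is again independent of $\zeta$. Lemma \ref{lem local} gives the stated invariants.

If $m=2$, the rational points of $P_1$ and of $P_{-1}$ are Zariski dense. So the parameters and the hyperplane section can be chosen over $\Q$. \qed

\subsection{Proof of Corollaries \ref{cor higher} and \ref{cor jump}}
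Let $X_1$ and $X_2$ be the complements just constructed for $m=p$, with $d=1$ and $d=p$ respectively.

Let $C_r=\C\setminus\{0,1,\dots,r\}$, with weight $1$ at $0$ and weight $0$ at the other deleted points. With $R=R_p$ or the analogous ring for any other prime, $H_*(C_r,\sL)$ is free of rank $r$ and concentrated in degree one. Place corresponding hyperplanes of the two arrangements at infinity and form the products
\[
X_k\times C_r\times C_1^{\,i-4},\qquad k=1,2.
\]
These are arrangement complements in $\CP^{i+1}$. Their matroids are parallel connections of the same matroids along the same elements, see \cite[Section 7]{DS14}, so their lattices agree. By (\ref{result}) and the K\"unneth formula, Lemma \ref{lem local} applies in degree $i$ with $T=0$ and $T=(\Z/p\Z)^r$ respectively. This proves Corollary \ref{cor higher}.

The set $\sV^3(X_k,\p)$ is Zariski closed, and $\alpha_3(X_k^\nu,\p)$ is the dimension of the third cohomology at a general point of $\im\nu^*$ \cite[Proposition 2.5]{LL}. This gives Corollary \ref{cor jump}(a). Part (b) is the last claim of Lemma \ref{lem local}. \qed

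\subsection{Some remarks}

\begin{rmk}
Given positive integers $d_1,\dots,d_k$, take for $m$ a common multiple. Theorem \ref{thm main} gives one lattice and one system of weights for which all of $d_1,\dots,d_k$ occur as the leading coefficient of $\Delta_3(X^\nu)$. So neither this coefficient nor its set of prime divisors is combinatorial.
\end{rmk}

\begin{rmk}
The degree three in Theorem \ref{thm main} is the sum of one for the group $H_1(\widetilde U,\widetilde D;\Z)$ and one for each of the variables $u_1,u_2$. The two hyperplanes treated by a single variable are disjoint in $\widetilde U$ and cannot form a cycle. So the construction does not reach degrees one and two. In degree one, \cite[Theorem 1.10]{LL} expresses the $L^2$-type invariants through the multiple fibers of a map to a curve. We do not know whether these are combinatorial.
\end{rmk}

\section{Aomoto torsion numbers}

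\subsection{The series extension of the triangle}
Write $(x_1,x_2,x_3)=(x,y,z)$. In $\CP^5$ with coordinates $x_1,x_2,x_3,u_1,u_2,u_3$, consider the $14m+6$ hyperplanes given by the forms of $\sB$ with weight $0$, the forms $u_i-x_i$ with weight $1$, and the forms $u_i$ with weight $-1$. We take a general point of $P_\zeta$ and denote the complement by $X$. By Lemma \ref{lem lattice}, the lattice does not depend on $\zeta$.

Work in the affine chart $A_1=1$. Then $X$ is the variety $Y'$ of Proposition \ref{prop series} for $Y=U$ and $g_i=x_i$. By Proposition \ref{prop triangle} and Lemma \ref{lem local},
\begin{equation}\label{M4}
\exp(\M_4(X^\nu))=d.
\end{equation}

\subsection{Proof of Theorem \ref{thm tau}}
Taking $\zeta=1$ in (\ref{M4}) and using (\ref{bound}), we see that $m$ divides the combinatorial number $\tau_4(X,\nu)$. We will show that $\tau_4(X,\nu)$ divides $m$. Then $\tau_4(X,\nu)=m$, every divisor of $m$ occurs by (\ref{M4}), and no other value occurs by (\ref{bound}).

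We use two standard facts from \cite{OT92}. The integral cohomology ring of an arrangement complement is generated by the logarithmic classes of its hyperplanes. When one more hyperplane is removed, the Gysin sequence breaks into short exact sequences.

For $J\subset\{1,2,3\}$, let $D_J=U\cap\bigcap_{j\in J}\{x_j=0\}$, and let $\mathsf A_J$ be the integral cohomology ring of $U\setminus\bigcup_{j\in J}\{x_j=0\}$. These are subrings of $\mathsf A=\mathsf A_{\{1,2,3\}}$. Denote the logarithmic classes of $x_i$, $u_i$ and $(u_i-x_i)/u_i$ by $\xi_i$, $\varepsilon_i$ and $\nu_i$. Then $\nu=\nu_1+\nu_2+\nu_3$.

The open set $\{x_1x_2x_3\neq0\}$ in $X$ is the product of $U\setminus D$ with three copies of $\C\setminus\{0,1\}$. So its cohomology is a free $\mathsf A$-module with basis the products $\nu_J\varepsilon_I$ for $I\cap J=\emptyset$, and $\nu_i\varepsilon_i=\nu_i\xi_i$. The ring $H^*(X,\Z)$ is the subring generated by $\mathsf A_\emptyset$ and the $\varepsilon_i,\nu_i$. Hence
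\[
H^*(X,\Z)=\bigoplus_{I\cap J=\emptyset}\nu_J\,\varepsilon_I\,\mathsf A_J.
\]
Multiplication by $\nu$ is a sum $\delta_0+\delta_1$. The part $\delta_0$ adds to $J$ an index $i\notin I\cup J$, and acts on the coefficient by the inclusion $\mathsf A_J\subset\mathsf A_{J\cup\{i\}}$, up to sign. The part $\delta_1$ moves an index $i$ from $I$ to $J$ and multiplies the coefficient by $\pm\xi_i$.

Consider the spectral sequence of the filtration by $3-|I|$. Fix $I$, with complement $K$. By repeated use of the short exact Gysin sequences, the cohomology of $\delta_0$ on the terms with $J\subset K$ is concentrated at $J=K$, where the iterated residue identifies it with $H^{*-|K|}(D_K,\Z)$. So the first page is
\[
E_1^{a,b}=\bigoplus_{|K|=a}H^b(D_K,\Z),
\]
with $E_1^{a,b}$ contributing to degree $a+b+3$ of the Aomoto complex. Its differential is given by the restriction maps, up to signs. Note that $D_K$ is a point for $|K|=2$ and is empty for $|K|=3$.

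The map $E_1^{0,1}\to E_1^{1,1}$ is, up to signs, the transpose of the first map in Proposition \ref{prop triangle}. So $E_2^{0,1}=0$, and $E_2^{1,1}$ has torsion subgroup $\Z/m\Z$. The row $b=0$ is a complex $\Z\to\Z^3\to\Z^3$ in which the first map is nonzero and the second is a signed incidence matrix of a triangle. This matrix is therefore singular, and it has a $2\times2$ minor equal to $\pm1$. Hence $E_2^{2,0}\cong\Z$. Finally, $E_2^{0,2}\subset H^2(U,\Z)$ is torsion free.

Since $E_2^{0,1}=E_2^{2,1}=0$ and $E_2^{3,b}=0$, no further differential affects these three terms. So $H^5(H^*(X,\Z),\cdot\nu)$ has a filtration with quotients $E_2^{2,0}$, $E_2^{1,1}$ and $E_2^{0,2}$. The order of its torsion subgroup thus divides $m$, as required. \qed

\begin{thebibliography}{XYZ26}

\bibitem[AFG17]{AFG} E. Artal Bartolo, V. Florens, B. Guerville-Ball\'e, \emph{A topological invariant of line arrangements}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 17 (2017), 949--968.

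\bibitem[Ati76]{Ati76} M. F. Atiyah, \emph{Elliptic operators, discrete groups and von Neumann algebras}, Ast\'erisque 32--33 (1976), 43--72.

\bibitem[CO00]{CO} D. C. Cohen, P. Orlik, \emph{Arrangements and local systems}, Math. Res. Lett. 7 (2000), 299--316.

\bibitem[DS14]{DS14} G. Denham, A. I. Suciu, \emph{Multinets, parallel connections, and Milnor fibrations of arrangements}, Proc. Lond. Math. Soc. (3) 108 (2014), 1435--1470.

\bibitem[Dim04]{Dim04} A. Dimca, \emph{Sheaves in topology}, Universitext, Springer, 2004.

\bibitem[Dup17]{Dup} C. Dupont, \emph{Relative cohomology of bi-arrangements}, Trans. Amer. Math. Soc. 369 (2017), 8105--8160.

\bibitem[GV19]{GV} B. Guerville-Ball\'e, J. Viu-Sos, \emph{Configurations of points and topology of real line arrangements}, Math. Ann. 374 (2019), 1--35.

\bibitem[HL73]{HL} H. A. Hamm, L\^e D\~ung Tr\'ang, \emph{Un th\'eor\`eme de Zariski du type de Lefschetz}, Ann. Sci. \'Ecole Norm. Sup. (4) 6 (1973), 317--355.

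\bibitem[Le14]{Le14} T. Le, \emph{Homology torsion growth and Mahler measure}, Comment. Math. Helv. 89 (2014), 719--757.

\bibitem[LL21]{LL} F. Li, Y. Liu, \emph{$L^2$-type invariants and cohomology jump loci for complex smooth quasi-projective varieties}, arXiv:2110.03356.

\bibitem[Liu24]{Liu24} Y. Liu, \emph{$L^2$-type invariants for complex smooth quasi-projective varieties -- a survey}, arXiv:2406.12287.

\bibitem[L\"uc94]{Luc94} W. L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. 4 (1994), 455--481.

\bibitem[OT92]{OT92} P. Orlik, H. Terao, \emph{Arrangements of hyperplanes}, Grundlehren Math. Wiss. 300, Springer, 1992.

\bibitem[PS10]{PS10} S. Papadima, A. I. Suciu, \emph{The spectral sequence of an equivariant chain complex and homology with local coefficients}, Trans. Amer. Math. Soc. 362 (2010), 2685--2721.

\bibitem[Ryb11]{Ryb} G. L. Rybnikov, \emph{On the fundamental group of the complement of a complex hyperplane arrangement}, Funct. Anal. Appl. 45 (2011), 137--148.

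\bibitem[Suc26]{Suc26} A. I. Suciu, \emph{Profinite completions and cohomology jump loci}, arXiv:2609.38675.

\bibitem[XYZ26]{XYZ} B. Xie, C. Yu, Z. Zheng, \emph{Monodromy eigenvalues of Milnor fibers for line arrangements}, arXiv:2609.06416.

\end{thebibliography}

\end{document}
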